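\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\re}{\,{\rm Re}\,}
\begin{document}

\title{General discrete nonlinear Schr\"odinger models above the infinite-temperature line: Localization threshold, equilibrium state and relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Johansson and Rasmussen [Phys.\ Rev.\ E {\bf 70}, 066610 (2004)] located the boundary of the Gibbsian regime of the discrete nonlinear Schr\"odinger equation, for nonlinearity of degree $\sigma$ in $D$ dimensions. We give a rigorous description of the other side of this boundary, without neglecting the intersite coupling. For all $\sigma>0$ and $D$, a lattice of $N$ sites localizes discontinuously at a distance $\propto N^{-\sigma/(2\sigma+1)}$ above the boundary. We find the exact coefficient, which depends on the coupling and the dimension. Above this threshold a typical state is one exact discrete breather plus infinite-temperature noise. We also prove lower bounds on relaxation times of the Hamiltonian dynamics that hold uniformly in $N$. Extended states with a small excess energy density $\delta$ form essentially no breathers before a time $\exp(c\delta^{-1/\sigma})$. For integer $\sigma$, a breather of norm $b$ in an infinite-temperature background survives for a time $\exp[c(b^\sigma\ln b)^{1/(\sigma+1)}]$, and so do suitably prepared arrays of breathers of nonzero density.
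\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Anharmonic lattices support time-periodic, exponentially localized solutions known as discrete breathers \cite{MA,FG}. Whether such solutions appear spontaneously at nonzero energy density, and how long they then last, are questions for statistical mechanics. The discrete nonlinear Schr\"odinger (DNLS) equation is the standard model in which to ask them, because it conserves the norm as well as the energy.

For the cubic chain, Rasmussen {\em et al.} \cite{RCKG} found that Gibbs states fill only part of the plane of norm density $a$ and energy density $h$. Johansson and Rasmussen \cite{JR} showed that, for the nonlinearity $|\psi|^{2\sigma}\psi$ in any dimension $D$, this part ends at the infinite-temperature line
\begin{equation}
h_c(a)=\Gamma(\sigma+1)\,a^{\sigma+1}.
\label{line}
\end{equation}
They left two problems open. The first was to justify, at arbitrary $a$, Rumpf's picture \cite{Rumpf} of the equilibrium above the line as one breather in an infinite-temperature bath. The second was to account quantitatively for the very slow approach to this equilibrium.

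Most progress on the first problem has been made by deleting the intersite coupling. Condensation on one site is then well understood \cite{SEM} and has been proved \cite{Chat,Nam,AS}. In the same approximation, Gradenigo {\em et al.} \cite{GILM} found that a cubic lattice of $N$ sites has a first-order transition at $h-h_c\propto N^{-1/3}$; the exponent for other powers is given in Ref.\ \cite{GIP}. The mechanism goes back to Nagaev's work on stretched-exponential sums \cite{Nagaev} (see also Ref.\ \cite{AGL}). However, a mean-field study indicates that the coupling matters even close to the line \cite{MF}. The rigorous works known to us that retain it \cite{CK,Chat2,DKK,KR} use other scalings, in which a soliton takes a finite fraction of the norm and the background is effectively linear.

Less is known about the second problem. Iubini and Politi \cite{IP} argued that extended negative-temperature states of open systems have exponentially long lifetimes. Simulations show that the lifetime of a breather in a thermal background grows roughly exponentially with its norm, and this was conjectured to be due to an adiabatic invariant \cite{freeze}. The first few orders of the invariant were obtained in a model where the breather does not act back on the background \cite{PPI}. Nekhoroshev-type theorems for localized states \cite{BFG,Bambusi} do not allow a thermal background, while those at nonzero density \cite{CM,DRH} concern Gibbs states at weak coupling. Very recently, Arezzo and Scardicchio \cite{AS} proved that the equilibration time is exponential in $\sqrt N$ when the coupling is deleted and the dynamics is replaced by Brownian motion. They left the transfer to the Hamiltonian dynamics open.

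Here we treat the full model at arbitrary fixed coupling and norm density. Sec.\ \ref{sec:eq} solves the first problem for all $\sigma$ and $D$, and sharpens (\ref{line}) to an asymptotically exact finite-size threshold. Sec.\ \ref{sec:dyn} proves lower bounds on three times of the Hamiltonian dynamics: the time to move the equilibrium breather (Sec.\ \ref{sec:pin}), to create breathers (Sec.\ \ref{sec:nucl}), and to change their norm (Sec.\ \ref{sec:freeze}). Sec.\ \ref{sec:concl} summarizes the results and lists what remains open.

\section{\label{sec:eq}Equilibrium above the infinite-temperature line}

\subsection{Model and localization threshold}

On a periodic lattice of $N=L^D$ sites, $L\ge3$, we consider
\begin{equation}
i\dot\psi_m+g_m(\psi)=0,\qquad
g_m=C\sum_{m'\sim m}\psi_{m'}+A_m^\sigma\psi_m,\qquad A_m=|\psi_m|^2,
\label{DNLS}
\end{equation}
where $C,\sigma>0$ and the sum is over nearest neighbors. With $p=\sigma+1$, the conserved quantities are $\cA=\sum_mA_m$ and
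\[
\cH=\cV+C\cT,\qquad \cV=\frac1p\sum_mA_m^p,\qquad
\cT=\sum_{\langle mm'\rangle}(\psi_m\psi_{m'}^*+\psi_m^*\psi_{m'}).
\]
We write $|m|$ for the number of lattice steps from the origin to $m$. The letters $c$ and $K$ denote positive constants that may change from line to line. They never depend on $N$, nor on the parameters $b$, $\beta$ and $\tau$ introduced below.

Let $\PP$, with expectation $\EE$, be the infinite-temperature measure. Under it the amplitudes are independent complex Gaussians, $\EE A_m^k=\Gamma(k+1)a^k$, and $\EE\cH=Nh_c$. Put $\kappa=h_c'(a)=\Gamma(p+1)a^\sigma$. Then ${\rm Cov}(A_m^p/p,A_m)=\kappa a^2$, so $\cH-\kappa\cA$ is uncorrelated with $\cA$. Each bond energy has variance $2C^2a^2$ and is uncorrelated with all other terms. Hence $\cH-\kappa\cA$ has variance $Nv$, where
\begin{equation}
v=\left[\frac{\Gamma(2p+1)}{p^2}-(1+p^2)\Gamma(p)^2\right]a^{2p}+2DC^2a^2 .
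\label{v}
\end{equation}

The microcanonical ensemble is the uniform measure on the sphere $\cA=Na$, conditioned on $Nh\le\cH\le Nh+1$. Let $W$ be the fraction of the sphere that lies in this shell, so that $\ln W$ is the entropy relative to the whole sphere. For $h>h_c$, possibly depending on $N$, define
\begin{equation}
\Delta=N(h-h_c),\qquad b=(p\Delta)^{1/p},\qquad \ell=\frac ba,\qquad
q_N=\frac{\Delta^2}{2Nv\ell}.
\end{equation}
Thus $b$ is the norm of a site that carries the whole excess energy $\Delta$. We shall see that placing a fraction $x$ of $\Delta$ on one site costs an entropy $\ell I(x)$, where
\begin{equation}
I(x)=x^{1/p}+q(1-x)^2,\qquad q=\lim q_N .
\end{equation}
Fixed $h>h_c$ corresponds to $q=\infty$, with the convention $\infty\cdot0=0$.

For $x>0$, the inequality $I(x)<I(0)$ is equivalent to $1/q<x^{\sigma/p}(2-x)$. The right side is largest at $x_c=2\sigma/(2\sigma+1)$; call its maximum $1/q_c$. Since $I'$ is strictly convex, $I$ has at most one positive local minimum. For $q\neq q_c$ the minimizer $x_*$ is therefore unique. It is $0$ for $q<q_c$, jumps to $x_c$ at $q_c$, and increases to $1$ at $q=\infty$. Solving $q_N=q_c$ for $h$ gives the threshold
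\begin{equation}
h_*=\Gamma(\sigma+1)a^{\sigma+1}
+(2\sigma+1)\left(\frac va\right)^{\frac{\sigma+1}{2\sigma+1}}
\big[2\sigma(\sigma+1)N\big]^{-\frac{\sigma}{2\sigma+1}} .
\label{hstar}
\end{equation}

\begin{theorem}\label{th:eq}
Fix $a,C,\sigma>0$ and $D\geq1$. Let $N\to\infty$ with $0<\Delta=O(N)$ and $q_N\to q\in(0,\infty]$. Then the following hold in the microcanonical ensemble.

(i) $\ln W=-(1+o(1))\,\ell\min_{0\le x\le1} I(x)$.

(ii) Let $q\ne q_c$. Both $\max_mA_m$ and the total norm of the sites with $A_m>\ln^2N$, divided by $b$, converge in probability to $x_*^{1/p}$.

(iii) The amplitudes on any fixed finite set of sites converge in law to independent Gaussians with $\EE A_m=a$.

(iv) Let $q>q_c$, $b_*=x_*^{1/p}b$ and $\delta>0$. With probability tending to one, there is an exact solution $\varphi_me^{i\Omega t}$ of (\ref{DNLS}) such that
\begin{equation}
\max_m|\psi_m-\varphi_m|^2\le(1+\delta)\,a\ln N .
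\label{noise}
\end{equation}
Here $\varphi_{m_0}=\psi_{m_0}$ at the site $m_0$ of largest amplitude, $\Omega=(1+o(1))b_*^\sigma$, and $|\varphi_m|\le(K/\Omega)^{|m-m_0|}|\varphi_{m_0}|$.
\end{theorem}

The size $a\ln N$ in (\ref{noise}) is that of the largest of $N$ independent Gaussian intensities. The coupling enters the theorem in two ways.

First, it changes the coefficient in (\ref{hstar}), so the threshold depends on the dimension although the line (\ref{line}) does not. For $\sigma=1$,
\[
h_*=a^2+3\left[\frac{a^2(a^2+2DC^2)^2}{4N}\right]^{1/3}.
\]
The Hamiltonian of Ref.\ \cite{GILM} is $2\cH$ with $C=1/2$, $D=1$. In those units, and for $a=1$, the coefficient of $N^{-1/3}$ is $4.95$, and it would be $3.78$ without coupling. The formulas of Ref.\ \cite{GILM} give $11.05$. This is what results if $v$ is replaced by the variance of the on-site energy, without subtracting the part correlated with the norm.

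Second, the neighbors of $m_0$ have $|\varphi_m|^2\simeq C^2b_*^{1-2\sigma}$. For $\sigma<1/2$ their norm thus grows as a power of $N$, and the single-site picture of the uncoupled model fails. This range includes the value $\sigma=2/5$ used in Ref.\ \cite{JR} for three-dimensional condensates.

As an example, the standing wave with $\sigma=2/3$, $a=C=D=1$ and $N=10^4$ simulated in Ref.\ \cite{JR} has $h-h_c\approx0.05$, whereas (\ref{hstar}) gives $h_*-h_c\approx0.24$. The formula is only asymptotic, but it suggests that this run was on the delocalized side. That would explain why only transient breathers were seen.

\subsection{\label{sec:ld}Entropy and number of breathers}

We now prove (i)--(iii). Let $\xi$ have law $\PP$, and put $\psi=\sqrt r\,\xi$ with $r=Na/\cA(\xi)$. Then $\psi$ is uniform on the sphere and independent of $\cA(\xi)$. If $\Sigma$ is the event $0\le\cH(\psi)-Nh\le1$, then $W=\PP(\Sigma)$, and the microcanonical ensemble is the law of $\psi$ under $\PP(\cdot|\Sigma)$. The hypotheses imply $cN^{1/(2\sigma+1)}\le b\le KN^{1/p}$, so powers of $N$ are $e^{o(\ell)}$.

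Call a site {\em tall} if $|\xi_m|^2>\ln^2N$, and let $\tilde\xi$ be $\xi$ with its tall entries set to zero. Define
\[
\alpha=\frac{\cA(\tilde\xi)-Na}{\Delta},\qquad
y=\frac{\cH(\tilde\xi)-Nh_c}{\Delta}-\kappa\alpha,\qquad
u=\sum_{\rm tall}\frac{|\xi_m|^2}{b},\qquad
x=\sum_{\rm tall}\frac{|\xi_m|^{2p}}{b^p}.
\]

\begin{lemma}\label{lem:mgf}
For fixed real $t_1,t_2$ and $t_3<1$,
\[
\frac1\ell\ln\EE\,e^{\ell(t_1y+t_2\alpha+t_3u)}\to\frac{t_1^2+a^2t_2^2/v}{4q}.
\]
The same holds if the expectation is restricted to configurations without tall sites.
\end{lemma}

{\em Proof.} Integrating over the tall values of $\xi_m$ leaves an atom at $\tilde\xi_m=0$ of weight $(1-t_3)^{-1}e^{-(1-t_3)\ln^2N/a}$, or of weight zero in the restricted case. This is smaller than any power of $1/N$. The expectation is therefore $(1+o(1))\EE'e^{\theta X}$, where $\theta=\ell/\Delta=p/(ab^\sigma)$ and $X=\Delta(t_1y+t_2\alpha)$. Here $\EE'$ refers to a product probability measure whose one-site moments differ from the Gaussian ones by less than any power of $1/N$. Thus $X$ has mean $o(1)$ and variance $N(vt_1^2+a^2t_2^2)+o(1)$.

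We use the following bound (Ref.\ \cite{FMN}, Chap.\ 9). Suppose that $N$ variables, each bounded by $Y$, have a dependency graph of maximal degree less than $d$. Then the $k$th cumulant of their sum has modulus at most $2^{k-1}k^{k-2}Nd^{k-1}Y^k$. For $X$ we have $d=O(1)$ and $Y=O(\ln^{2p}N)$, so the cumulants with $k\ge3$ contribute $O(N\theta^3Y^3)$ to $\ln\EE'e^{\theta X}$. Since $N\theta^2=\ell/(2vq_N)$ and $\theta Y^3\to0$, this is $o(\ell)$. The variance term gives the stated limit. $\square$

\subsubsection{Upper bound}

By Lemma \ref{lem:mgf} and the G\"artner-Ellis theorem \cite{DZ}, every closed set $\mathcal F$ satisfies
\begin{equation}
\limsup\frac1\ell\ln\PP\big((y,u)\in{\mathcal F}\big)\le-\inf_{\mathcal F}\,(u+qy^2).
\label{upper}
\end{equation}
Because $\psi$ is independent of $\cA(\xi)$, we may intersect any event concerning $\psi$ with $0\le\cA(\xi)-Na\le1$, losing only a factor $K\sqrt N$. Then $r=1+O(1/N)$. On $\Sigma$ both $\cT$ and $\cV$ are $O(N)$, so $\cH(\xi)=Nh+O(1)$. The bonds touching tall sites have total energy $O(ub)$, and $\alpha\Delta=-ub+O(1)$. Consequently
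\begin{equation}
x+y=1+O\big((1+ub)/\Delta\big),\qquad 0\le x\le u^p .
\label{constraint}
\end{equation}
By (\ref{upper}) we may discard large $u$, and the error term then tends to zero. The minimum of $u+qy^2$ subject to $y=1-x$ and $u\ge x^{1/p}$ is $\min I$, which gives the upper bound in (i). For $q\ne q_c$ it is attained only at $(x,u)=(x_*,x_*^{1/p})$. The part of $\Sigma$ outside any neighborhood of this point thus has a strictly larger exponent.

\subsubsection{Lower bound}

Fix $x'\in(0,1]$ with $I(x')<\infty$, and a small $\epsilon>0$. Consider the event that there are no tall sites, $|y-1+x'|<\epsilon$ and $|\alpha|<\epsilon$. Its probability is at least $\exp\{-\ell[q(1-x')^2+o(1)]\}$. For finite $q$ this is the G\"artner-Ellis lower bound. For $q=\infty$ we have $x'=1$, and Lemma \ref{lem:mgf} shows that the probability tends to one.

The projection of this event on the sites $m\ne0$ is at least as probable. Take a configuration in the projection, and complete it by any $\xi_0$ with $|\xi_0|^2=zb$, $0\le z\le2$. Then $r=1+O(\epsilon\Delta/N)$ and
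\[
\cH(\psi)-Nh=\Delta\,[z^p-x'+O(\epsilon)].
\]
This is negative at $z=0$ and exceeds $1$ at $z_1=(x'+K\epsilon)^{1/p}$. The derivative of $\cH(\psi)$ with respect to $|\xi_0|$ is bounded by a power of $N$. For each phase of $\xi_0$, the event $\Sigma$ therefore holds on an interval of $z\le z_1$ of length at least $N^{-K}$. Hence
\[
W\ge N^{-K}\exp\{-\ell[z_1+q(1-x')^2+o(1)]\}.
\]
Letting $\epsilon\to0$ and optimizing over $x'$ proves (i).

The two bounds show that $(x,u)\to(x_*,x_*^{1/p})$ in conditional probability. The quantity $z=\max_m|\xi_m|^2/b$ obeys $z\le u+o(1)$ and $x\le z^\sigma u$. So $z\to x_*^{1/p}$ as well, and (ii) follows.

For (iii), the relative entropy of $\PP(\cdot|\Sigma)$ with respect to $\PP$ is $-\ln W=o(N)$. Relative entropy with respect to a product measure is superadditive, and a fixed set of sites has at least $cN$ disjoint translates. By translation invariance its marginal has relative entropy $o(1)$, so the corresponding $\xi_m$ are asymptotically Gaussian. Finally $r\to1$ in conditional probability, because $\PP(|r-1|>\epsilon)$ is exponentially small in $N$ and hence $o(W)$.

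\subsection{Separation into breather and bath}

To prove (iv), let $U_\epsilon$ be the set where $|A_0/b_*-1|\le\epsilon$ and $A_m\le\epsilon b_*$ for all $m\ne0$. By (ii) we can choose $\epsilon=\epsilon_N\to0$, with $\epsilon\ge1/\ln N$, so that with probability tending to one $|r-1|\le\epsilon$ and a translate of $\psi$ lies in $U_\epsilon$. The $N$ translates of $U_{2\epsilon}$ are disjoint, so
\begin{equation}
\PP(\Sigma,\ \psi\in U_{2\epsilon})\le W/N .
\label{WN}
\end{equation}
Define, for $m\neq0$,
\[
\Omega(\psi)=\re(g_0/\psi_0),\qquad \Phi_m=g_m/\Omega,\qquad \eta_m=\psi_m-\Phi_m .
\]
On $U_{2\epsilon}$ we have $\Omega=(1+o(1))b_*^\sigma$, $\nabla\Omega=O(b^{\sigma-1/2})$ and $\nabla g_m=o(b^\sigma)$. It follows that
\begin{equation}
|\Phi_m|\le K(\epsilon^{\sigma+1/2}+b^{-\sigma})\sqrt{b_*},\qquad \nabla\Phi_m=o(1).
\label{contr}
\end{equation}

At fixed $\psi_0$, the map $\Phi$ is thus a contraction of the polydisk $\{A_m\le\epsilon b_*\}$ in the maximum norm. Let $\varphi$ be its fixed point, with $\varphi_0=\psi_0$. This is the single-site breather of the anticontinuous limit \cite{MA}. Indeed, $\Phi$ preserves the vectors that are real up to the phase of $\psi_0$, so $\varphi$ is of this form and $g_m(\varphi)=\Omega(\varphi)\varphi_m$ holds also at $m=0$. The decay stated in (iv) follows from $(\Omega-|\varphi_m|^{2\sigma})\varphi_m=C\sum_{m'\sim m}\varphi_{m'}$. By (\ref{contr}),
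\[
\max_m|\psi_m-\varphi_m|\le(1+o(1))\max_{m\ne0}|\eta_m| .
\]

It remains to bound $\eta_m$. We show that a large $\eta_m$ can be reduced within the energy shell, with a large gain in Gaussian weight. Fix $m\ne0$ and a complex number $s$ with $|s|^2=(1+\delta)a\ln N$. Let $E_{m,s}$ be the part of $\Sigma$ where $\psi\in U_\epsilon$, $|r-1|\le\epsilon$ and $\re(s^*\eta_m)\ge|s|^2$. Starting in $E_{m,s}$, replace $\xi_m$ by $\xi_m-ts$ for $0\le t\le1$, and adjust $|\xi_0|$ so that $\cH(\psi)$ stays constant. With $\kappa'=(C\cT+p\cV)/Na$, which is $O(1)$ on $\Sigma$, differentiation gives
\[
\frac{\partial\cH(\psi)}{\partial\xi_m^*}=\sqrt r\,(g_m-\kappa'\psi_m),\qquad
\frac{\partial\cH(\psi)}{\partial|\xi_0|^2}=r(\Omega-\kappa').
\]
Along the path, therefore,
\begin{equation}
\frac{d|\xi_0|^2}{dt}=\frac{2\re[s^*(g_m-\kappa'\psi_m)]}{\sqrt r\,(\Omega-\kappa')},\qquad
\frac{d\cA(\xi)}{dt}=-\frac{2\Omega\re(s^*\eta_m)}{\sqrt r\,(\Omega-\kappa')} .
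\label{path}
\end{equation}

Both derivatives are $o(|s|\sqrt b)$ while $\psi\in U_{2\epsilon}$ and $|r-1|\le2\epsilon$. Since $b\ll N$, the component $\psi_m$ changes by $-ts+o(|s|)$ and every other component by $o(|s|)$. Because $|s|\ll\epsilon\sqrt b$, the path stays in this region up to $t=1$. By (\ref{contr}), $\re(s^*\eta_m)\ge(1-t-o(1))|s|^2$ along it. Equation (\ref{path}) then shows that $\cA(\xi)$ decreases by at least $(1-o(1))|s|^2$.

The map from $t=0$ to $t=1$ is a flow, hence injective. It is a translation when $\cH(\psi)$ is used as a coordinate instead of $|\xi_0|^2$. Its Jacobian is thus a ratio of two values of $r(\Omega-\kappa')$, which is $1+o(1)$. The density of $\PP$ is proportional to $e^{-\cA(\xi)/a}$, so (\ref{WN}) yields
\[
\PP(E_{m,s})\le N^{-1-\delta+o(1)}\,W/N .
\]
Summing over $m$, over the $N$ translates and over finitely many phases of $s$ gives $o(W)$. With enough phases this excludes $|\eta_m|\ge(1+\delta)|s|$ for all $m$. Since $\delta$ is arbitrary, Theorem \ref{th:eq} is proved.

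\section{\label{sec:dyn}Time scales of the Hamiltonian dynamics}

From now on the only randomness is in the initial condition of (\ref{DNLS}). We shall repeatedly use that the norm current through a bond $\langle mm'\rangle$ is at most $C(A_m+A_{m'})$ in modulus.

\subsection{\label{sec:pin}Pinning of the equilibrium breather}

The estimates of Sec.\ \ref{sec:ld}, combined with a stationarity argument as in Ref.\ \cite{CK}, have an immediate dynamical consequence.

\begin{theorem}\label{th:pin}
Fix $h>h_c$ and $\epsilon>0$, and take microcanonical initial data. With probability tending to one as $N\to\infty$, the site of largest amplitude does not change before the time $\tau=\exp[(2^{\sigma/p}-1-\epsilon)\,b/a]$.
\end{theorem}

{\em Proof.} We have $|\dot A_m|\le KN$. If the site changes, then at one of $KN(1+\tau)$ equally spaced times the two largest $A_m$ differ by at most $1$. For such a configuration $x\le(u/2+o(1))^\sigma u$. Since $q=\infty$, a finite exponent in (\ref{upper})--(\ref{constraint}) requires $x=1$, and then $u\ge2^{\sigma/p}$. These configurations thus have microcanonical probability at most $\exp[-\ell(2^{\sigma/p}-1-o(1))]$. The ensemble is stationary, so we may sum this bound over the times. $\square$

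For $\sigma=1$ the constant is $\sqrt2-1$, the barrier found in Ref.\ \cite{AS} for Brownian motion without coupling.

\subsection{Escape and propagation estimates}

The next two time scales are bounded uniformly in $N$. This requires two elementary estimates. The first bounds a flux by means of an invariant measure.

\begin{lemma}\label{lem:esc}
Let a flow preserve a measure $\mu$. Let $t_e$ be the first time at which $A_m\ge M$ for some $m$ in a set $S$. If the orbits starting in $E$ stay in $E'$ until the time $\min(\tau,t_e)$, then
\[
\mu(E,\ t_e\le\tau)\le\sum_{m\in S}\int_{E'\cap\{A_m\ge M-1\}}(1+\tau|\dot A_m|)\,d\mu .
\]
\end{lemma}

{\em Proof.} For the site that reaches $M$, either $A_m(0)\ge M-1$, or the integral of $|\dot A_m|$ over the times $t\le t_e$ with $A_m\ge M-1$ is at least $1$. Integrate over $E$ and use invariance. $\square$

Rare events occur somewhere in any sufficiently large lattice. The second estimate, of a type familiar from Ref.\ \cite{LLL}, shows that their influence spreads at most as a power of time.

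\begin{lemma}\label{lem:loc}
Let $\tau\ge1$ and $0\le t\le\tau$.

(i) Solutions of (\ref{DNLS}), also with some bonds removed, obey $A_m(t)\le K\sum_{m'}e^{-|m-m'|/\tau}A_{m'}(0)$.

(ii) Suppose that $\psi$ and $\psi'$ satisfy (\ref{DNLS}) at the sites $|m|<R$ and agree there at $t=0$. Suppose also that $A_m,A'_m\le B$ for $|m|\le R$ up to time $\tau$, where $B\geq1$. If the integer $R$ is at least $KB^\sigma\tau$, with $K$ large enough, then $|A_0(t)-A_0'(t)|\le1/2$.
\end{lemma}

{\em Proof.} (i) The weights of neighboring sites have ratio $1+O(1/\tau)$. By the bound on the current, the weighted sum has logarithmic time derivative at most $K/\tau$.

(ii) The function $f=\max_{|m|<R}e^{-|m|}|\psi_m-\psi_m'|$ satisfies $f(t)\le K\int_0^t(B^\sigma f+\sqrt Be^{-R})\,dt'$. Gronwall's inequality gives $|A_0-A_0'|\le2\sqrt Bf\le2B\exp(KB^\sigma\tau-R)$. $\square$

\subsection{\label{sec:nucl}Lifetime of extended negative-temperature states}

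For $\beta<0$ the one-site weight $\exp(-A/a-\beta A^p/p)$ has a minimum at $b_\beta=(a|\beta|)^{-1/\sigma}$, the norm of a critical nucleus. As in Refs.\ \cite{IP,MF}, we describe an extended state by cutting off the Gibbs weight there. Thus $\nu_\beta$ is the probability measure with density proportional to $e^{-\cA/a-\beta\cH}$ on $\{\max_mA_m\le b_\beta\}$, and $\langle\cdot\rangle$ is its average. The cutoff applies only to the initial condition.

\begin{theorem}\label{th:nucl}
Fix $a,C,\sigma>0$ and $D$. The following hold as $\beta\to0^-$, uniformly in $N$.

(i) The mean densities under $\nu_\beta$ are $\bar a=a+O(\beta)$ and $\bar h=h_c(\bar a)+v|\beta|+O(\beta^2)$.

(ii) The probability that any $A_m$ reaches $b_\beta$ before a time $\tau\geq1$ is at most $N\tau\exp[-(1-o(1))\sigma b_\beta/(pa)]$.

(iii) For $\tau=e^{cb_\beta}$,
\[
\Big\langle\sup_{0\le t\le\tau}A_0(t)^p\,{\bf 1}\{A_0(t)>b_\beta+1\}\Big\rangle\le e^{-cb_\beta}.
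\]
\end{theorem}

By (i), $b_\beta\simeq[v/(a\delta)]^{1/\sigma}$, where $\delta=\bar h-h_c(\bar a)$. Statement (iii) then says that, however large the lattice, only a negligible part of the excess energy enters supercritical sites before a time $\exp(c\delta^{-1/\sigma})$. The exponent grows quickly as $\sigma$ decreases, in line with the slow dynamics seen at small $\sigma$ in Ref.\ \cite{JR}.

{\em Proof.} Put $\zeta=\sum_{m'\sim m}\psi_{m'}$. Given the other sites, $\psi_m$ has density proportional to $e^{-A_m/a+|\beta|X}$ on $A_m\le b_\beta$, where $X=A_m^p/p+2C\re(\psi_m^*\zeta)$. Symmetrizing under $\psi_m\to-\psi_m$ shows that the normalization is bounded below. Since $|\beta|A_m^\sigma\le1/a$, the conditional density is at most
\begin{equation}
K\exp\left(-\frac{\sigma A_m}{pa}+2C|\beta\zeta|\sqrt{A_m}\right).
\label{cond}
\end{equation}

(i) By (\ref{cond}), the conditional mean of $A_m^k$ is at most $K_k(1+|\beta\zeta|^{2k})$. Averaging and using translation invariance, we find that each moment $\langle A_m^k\rangle$ is bounded for small $|\beta|$. For a polynomially bounded function $f(\psi_m)$, the conditional mean is
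\[
\EE f+|\beta|\,{\rm Cov}(f,X)+O\big(\beta^2(1+|\zeta|)^K\big),
\]
with the Gaussian covariance taken at fixed $\zeta$. For $|\beta\zeta|\le1$ this is Taylor's formula, with the remainder dominated through (\ref{cond}) and an exponentially small error from the cutoff. For $|\beta\zeta|>1$ the error term exceeds all the others.

It follows that, up to $O(\beta^2)$, $\bar a=a+|\beta|\kappa a^2$ and $\langle A_m^p/p\rangle=h_c(a)+|\beta|{\rm Var}(A_m^p/p)$. The conditional mean of $\psi_m$ is $|\beta|Ca\zeta$ to first order. Hence $\langle|\zeta|^2\rangle=2Da+O(\beta)$, and the coupling energy per site is $C\re\langle\psi_m^*\zeta\rangle=2DC^2a^2|\beta|+O(\beta^2)$. Subtracting $h_c(\bar a)=h_c(a)+|\beta|\kappa^2a^2+O(\beta^2)$ gives (i).

(ii) Apply Lemma \ref{lem:esc} with $d\mu=e^{-\cA/a-\beta\cH}d\psi$, $M=b_\beta$ and $E=E'=\{\max_m A_m\le b_\beta\}$. On this set $|\dot A_m|\le Kb_\beta$ and $|\beta\zeta|\sqrt{A_m}\le K|\beta|b_\beta$, so (\ref{cond}) gives the bound.

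(iii) By Lemma \ref{lem:loc}(i), all $A_m(t)\le B=K\tau^Db_\beta$. Take $R=\lceil KB^\sigma\tau\rceil$ and $\omega=1/(a|\beta|)$. Let $\psi'$ have the same initial data as $\psi$, obey (\ref{DNLS}) for $|m|<R$, and equal $\psi_m(0)e^{i\omega t}$ elsewhere. In the rotating frame, this is the flow of $\cH-\omega\cA$ with the outer sites held fixed. It preserves $\mu$, whose density is $e^{|\beta|(\cH-\omega\cA)}$.

The proof of (ii) therefore applies to $\psi'$, with $N$ replaced by $KR^D$. Unless some $A'_m$ reaches $b_\beta$, Lemma \ref{lem:loc}(ii) gives $A_0\le b_\beta+1/2$. The average in (iii) is thus at most $KB^pR^D\tau\,e^{-\sigma b_\beta/(2pa)}$. The prefactor is bounded by a fixed power of $\tau b_\beta$, so the claim follows for small $c$. $\square$

\subsection{\label{sec:freeze}Lifetime of breathers}

Breathers that have already formed would gain entropy by merging, so the obstacle to merging must be dynamical. In this subsection $\sigma$ is a positive integer, $b$ is a free large parameter, and
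\begin{equation}
M=(b^\sigma\ln b)^{1/p},\qquad n=\left\lfloor\frac1{32}\Big(\frac b{4M}\Big)^{\sigma}\right\rfloor .
\end{equation}
Note that $\sqrt b\le M\ll b$ and $(b/M)^\sigma=M/\ln b$. Let $G$ be the set where
\[
|A_0-b|\le3,\qquad A_m\le M\quad\mbox{for }0<|m|\le n+1 .
\]
On $G$ the breather can resonate with its surroundings only at orders beyond $n$. The value of $M$ balances the remainder at this order against the probability that a background site exceeds $M$. The following lemma provides an adiabatic invariant of the kind conjectured in Ref.\ \cite{freeze}.

\begin{lemma}\label{lem:J}
For large $b$ there is a smooth real function $J$ on $G$, depending only on the sites $|m|\le n$, such that
\[
|J-A_0|\le K\sqrt{M/b},\qquad \partial J/\partial A_0=1+o(1),\qquad |\dot J|\le e^{-c_1M},
\]
with a constant $c_1>0$.
\end{lemma}

We denote the translates of $G$ and $J$ to the site $i$ by $G^{(i)}$ and $J^{(i)}$.

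\begin{theorem}\label{th:freeze}
Fix $a,C>0$, $D$ and an integer $\sigma\geq1$. Let ${\mathcal B}$ be a set of $k$ sites at mutual distances at least $M/\ln b$. Take as initial ensemble either

(a) $\PP$ conditioned on $b\le A_i\le b+1$ for all $i\in{\mathcal B}$, with $k$ fixed; or

(b) $\PP$ conditioned on $\psi\in G^{(i)}$ and $b\le J^{(i)}\le b+1$ for all $i\in{\mathcal B}$, with $k$ arbitrary.

Then for large $b$, all $N$ and each $i\in{\mathcal B}$, with probability at least $1-e^{-cM}$,
\begin{equation}
|A_i(t)-A_i(0)|\le1\qquad\mbox{for all }\ 0\le t\le\exp\left[c\,(b^\sigma\ln b)^{1/(\sigma+1)}\right].
\label{life}
\end{equation}
In case (b) the constants do not depend on $k$.
\end{theorem}

For the cubic equation, (a) gives a lifetime of at least $\exp(c\sqrt{b\ln b})$. It also bounds the equilibration time of a large system. Let two distant breathers share the excess energy at fixed $h>h_c$, with $\sigma=1$ and $D\le4$. Then $b\propto\sqrt N$, and the single-breather state of Theorem \ref{th:eq} is not reached before a time $\exp(cN^{1/4}\sqrt{\ln N})$.

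In (b) the endpoints of the window for each $A_i$ differ from $b$ and $b+1$ by only $o(1)$. Take $\mathcal B$ periodic with spacing $d\simeq[b^p/(p\delta)]^{1/D}$, which is allowed for any fixed $\delta>0$ if $D\le4$. The mean densities then tend to $(a,h_c+\delta)$ as $b\to\infty$. So in these dimensions, arbitrarily close to any point above the line (\ref{line}), there are states with a nonzero density of breathers that are frozen over the time (\ref{life}), even as $N\to\infty$.

\subsubsection{Construction of the adiabatic invariant}

To prove Lemma \ref{lem:J} we average repeatedly over the phase of site $0$, following Refs.\ \cite{Neishtadt,BFG}. The estimates must not depend on the number of sites involved, and they must gain a power of $b$ at each order.

We may drop the sites $|m|>n+1$, since they do not enter $\dot J$. Treat $z_m=\psi_m$ and $w_m=\psi_m^*$ as independent complex variables. Then $\dot f=\{f,\cH\}$, where
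\[
\{f,g\}=i\sum_m(\partial_{z_m}f\,\partial_{w_m}g-\partial_{w_m}f\,\partial_{z_m}g).
\]
For $0<\rho\le1$, let $G_\rho$ be the complex neighborhood of $G$ of radius $\rho\sqrt M$ in the maximum norm. It is invariant under the phase rotations $(z_m,w_m)\to(e^{i\phi_m}z_m,e^{-i\phi_m}w_m)$, whose generators we denote by $\partial_m$. We have $\{f,\cV\}=\sum_m\omega_m\partial_mf$ with $\omega_m=(z_mw_m)^\sigma$. On $G_1$, $|\omega_0|\ge b^\sigma/2$ and $|\omega_m|\le(4M)^\sigma$ for $m\ne0$.

Let ${\mathcal P}_s$ consist of the holomorphic functions on $G_1$ that depend only on the sites $|m|\le s$ and contain only harmonics $e^{i\sum k_m\phi_m}$ with $\sum|k_m|\le2s$. Then $\{{\mathcal P}_s,{\mathcal P}_{s'}\}\subset{\mathcal P}_{s+s'}$ and $\{\cT,{\mathcal P}_s\}\subset{\mathcal P}_{s+1}$. We replace $C$ by a formal variable $\lambda$ and compute modulo $\lambda^{n+1}$, with series $f=\sum_{s=1}^n\lambda^sf^{[s]}$, $f^{[s]}\in{\mathcal P}_s$. Their norms are
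\[
\|f\|_\rho=\sum_s\Lambda^s\sup_{G_\rho}|f^{[s]}|,\qquad\Lambda=b^{1/5}.
\]
We define $\|\nabla f\|_\rho$ in the same way, using the largest partial derivative. Cauchy's estimate along a complex line gives
\begin{equation}
\|\nabla f\|_{\rho-d}\le\frac{\|f\|_\rho}{d\sqrt M},\qquad
\|\{f,g\}\|_{\rho-d}\le\frac{\|f\|_\rho\|\nabla g\|_{\rho-d}}{d\sqrt M}.
\label{cauchy}
\end{equation}
Applying the second bound $k$ times with loss $d/k$, we get for $\cL=\{\cdot,\chi\}$
\begin{equation}
\frac{\|\cL^kf\|_{\rho-d}}{k!}\le\vartheta^k\|f\|_\rho,\qquad
\vartheta=\frac{e\|\nabla\chi\|_\rho}{d\sqrt M}.
\label{lie}
\end{equation}

{\em Homological equation.} Let $\bar f$ be the average of $f$ over $\phi_0$. We solve $\{\chi,\cV\}=f-\bar f$, that is, $(\omega_0\partial_0+{\mathcal X})\chi=f-\bar f$ with ${\mathcal X}=\sum_{m\ne0}\omega_m\partial_m$. The $\omega_m$ are constant on each orbit of the phase rotations. Bernstein's inequality states that a trigonometric sum with frequencies in $[-\nu,\nu]$ has derivative at most $\nu$ times its supremum. Applying it in the directions ${\rm Re}\,\omega_m$ and ${\rm Im}\,\omega_m$ gives $\|{\mathcal X}f\|_\rho\le4n(4M)^\sigma\|f\|_\rho$.

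On functions of zero mean in $\phi_0$, the operator $\partial_0^{-1}$ has norm at most $2$. By the choice of $n$, ${\mathcal X}(\omega_0\partial_0)^{-1}$ therefore has norm at most $1/2$. The Neumann series gives a solution in the same class, with
\begin{equation}
\|\chi\|_\rho+\|\partial_0\chi\|_\rho\le Kb^{-\sigma}\|f\|_\rho .
\label{homol}
\end{equation}

{\em Iteration.} Write $H_0=\cV+\lambda\cT=\cV+Z_0+f_0$, where $f_0$ contains the bonds at site $0$ and $Z_0$ contains the others. Given $H_j=\cV+Z_j+f_j$, let $\chi_j$ solve the homological equation for $f_j$, and put $\cL_j=\{\cdot,\chi_j\}$ and $H_{j+1}=e^{\cL_j}H_j$. Then
\begin{equation}
Z_{j+1}=Z_j+\bar f_j,\qquad
f_{j+1}=\sum_{k\ge1}\left[\frac{\cL_j^k(Z_j+f_j)}{k!}+\frac{\cL_j^k(\bar f_j-f_j)}{(k+1)!}\right].
\label{step}
\end{equation}
Each $Z_j$ commutes with $A_0$, and $f_j=O(\lambda^{j+1})$. In particular $f_n=0$.

Let $d_j=(2^{-j}+1/n)/12$, so that $\sum_{j<n}d_j\le1/4$. Put $\rho_0=1$ and $\rho_{j+1}=\rho_j-2d_j\ge1/2$. We have $\|f_0\|_1\le F$ with $F=K\Lambda\sqrt{bM}$. The small parameter is $\epsilon_b=F/(b^\sigma M)$, and since $M\ge\sqrt b$ and $\sigma\ge1$,
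\begin{equation}
n\epsilon_b\le K\Lambda\,b^{1/2}M^{-\sigma-1/2}\le Kb^{-1/20}.
\label{small}
\end{equation}

We claim that $\|f_j\|_{\rho_j}\le8^{-j}F$, and assume this up to step $j$. From (\ref{cauchy}), (\ref{homol}) and $d_i\ge2^{-i}/12$ we obtain
\[
\|\chi_j\|_{\rho_j}\le K8^{-j}\epsilon_bM,\qquad
\vartheta_j\equiv\frac{e\|\nabla\chi_j\|_{\rho_j-d_j}}{d_j\sqrt M}\le K2^{-j}\epsilon_b,\qquad
\|\nabla Z_j\|_{\rho_j}\le\frac{KF}{\sqrt M}.
\]
Using instead $d_j\ge1/(12n)$ in (\ref{cauchy}), we find $\|\cL_jZ_j\|_{\rho_j-d_j}\le Kn\epsilon_b8^{-j}F$. Equations (\ref{lie}) and (\ref{step}) now give $\|f_{j+1}\|_{\rho_{j+1}}\le Kn\epsilon_b8^{-j}F$, with $K$ independent of $j$. By (\ref{small}), this proves the claim for large $b$.

{\em The invariant.} Define
\[
J=e^{-\cL_0}\cdots e^{-\cL_{n-1}}A_0=A_0+\sum_{s=1}^n\lambda^sJ^{[s]}.
\]
The maps $e^{-\cL_j}$ preserve brackets and $\{A_0,H_n\}=0$, so $\{J,H_0\}$ vanishes modulo $\lambda^{n+1}$. Without truncation this reads
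\begin{equation}
\{J,\cV+\lambda\cT\}=\lambda^{n+1}\{J^{[n]},\cT\}.
\label{exact}
\end{equation}
Since $\cL_jA_0=-\partial_0\chi_j$, Eqs.\ (\ref{lie}) and (\ref{homol}) give, for any series $f$ and $\rho\le1/2$,
\[
\|e^{-\cL_j}(A_0+f)-A_0\|_{\rho-d_j}\le\frac{\|f\|_\rho+K8^{-j}Fb^{-\sigma}}{1-\vartheta_j}.
\]
As $\sum_j\vartheta_j\le K\epsilon_b$, it follows that $\|J-A_0\|_{1/4}\le KFb^{-\sigma}\le K\Lambda\sqrt{M/b}$.

Now set $\lambda=C<\Lambda$. Then $|J-A_0|\le K\sqrt{M/b}$ on $G_{1/4}$, and Cauchy's estimate gives $\partial J/\partial A_0=1+o(1)$ on $G$. The partial derivatives of $\cT$ are $O(\sqrt b)$, so (\ref{cauchy}) and (\ref{exact}) yield $|\dot J|\le K(C/\Lambda)^{n-1}$ on $G$. Since $n\ln\Lambda\ge cM$, the real part of $J$ has all the properties stated in Lemma \ref{lem:J}.

\subsubsection{Control of the background}

We now prove Theorem \ref{th:freeze}. Let $\tau=e^{cM}$ and $\gamma=\tau e^{-c_1M}$, with $c$ small. The balls of radius $n+1$ around the sites of $\mathcal B$ are disjoint. Let $S$ be the set of their noncentral sites, and let $t_e$ be as in Lemma \ref{lem:esc}. Until the time $\min(\tau,t_e)$, each $J^{(i)}$ changes by at most $\gamma$ and each $A_i$ by $o(1)$. In particular the orbit cannot leave $G^{(i)}$ through $|A_i-b|=3$. It remains to bound the probability that $t_e\le\tau$.

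We apply Lemma \ref{lem:esc} with $\mu=\PP$, which is invariant.

In case (a), let $E'=\bigcap_iG^{(i)}$, and let $E$ be its subset where all $A_i\in[b,b+1]$. Then $\PP(E')\le K^k\PP(E)$. Initial data outside $E$ have probability at most $Kkn^De^{-M/a}$.

In case (b), let $E$ be the conditioning event, and let $E'$ be the same event with each window widened by $\gamma$ at both ends. Since $\partial J/\partial A_0=1+o(1)$, we have $\PP(E')\le(1+K\gamma)^k\PP(E)$.

In both cases $E'$ is an intersection of independent events, one for each ball, each of probability at least $e^{-b/a}/K$. Given $E'$, a site of $S$ thus has $A_m\ge M-1$ with probability at most $Ke^{-M/a}$, and the conditional mean of $|\dot A_m|$ is then at most $Kb$. Therefore
\begin{equation}
\PP(t_e\le\tau\,|\,E)\le K\,\frac{\PP(E')}{\PP(E)}\,k\,n^D\,b\,\tau\,e^{-M/a}.
\label{escape}
\end{equation}
For small $c$ this proves (a).

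For (b) we must remove the dependence on $k$. Take $i=0$, $B=K\tau^Db$ and $R=\lceil KB^\sigma\tau\rceil$. Let $Q$ be the union of $\{|m|\le R\}$ and all the balls that meet it. Let $\psi'$ evolve from the same initial data with the bonds leaving $Q$ removed. This flow preserves $\PP$, Lemma \ref{lem:J} still applies inside $Q$, and the initial ensemble factorizes over $Q$ and its complement. So (\ref{escape}) holds for $\psi'$ with $k\le KR^D\le(\tau b)^K$. For small $c$ we have $k\gamma\le1$, and the right side of (\ref{escape}) is at most $e^{-M/(2a)}$. Outside this event $|A_0'(t)-A_0(0)|\le1/2$ up to time $\tau$.

Finally, the initial mean of $e^{A_m/(2a)}$ is at most $Ke^{b/(2a)}$ at every site. By Jensen's and Markov's inequalities, any given weighted average of the $A_m(0)$ exceeds $2b$ with probability at most $Ke^{-b/(2a)}$. Lemma \ref{lem:loc}(i) then gives $A_m,A_m'\le B$ for all $|m|\le R$ and $t\le\tau$, except with probability $KR^De^{-b/(2a)}\le e^{-M}$. Lemma \ref{lem:loc}(ii) gives $|A_0-A_0'|\le1/2$, which completes the proof.

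\section{\label{sec:concl}Conclusions}

The equilibrium state of the DNLS model above the line (\ref{line}) is one exact breather in an infinite-temperature bath, for every degree of nonlinearity, dimension, coupling and norm density. On a finite lattice the breather appears only at the higher energy (\ref{hstar}), where it abruptly takes the fraction $2\sigma/(2\sigma+1)$ of the excess energy. The coupling and the dimension both enter this threshold at leading order. The Hamiltonian dynamics is slow for two separate reasons: an entropic barrier delays the creation of breathers, and an adiabatic invariant delays their growth and decay. Both bounds persist in the thermodynamic limit.

Several questions remain. All our time scales are lower bounds, and we have not shown that equilibrium is ever reached. We do not know whether the stretched exponential in (\ref{life}) is optimal; simulations at moderate $b$ and positive background temperature were fitted by a pure exponential \cite{freeze,PPI}. Theorem \ref{th:freeze} relies on analyticity, and so leaves out noninteger $\sigma$. We have also not treated the Klein-Gordon lattices of Ref.\ \cite{JR}. There one would have to compare the times found here with the time over which the norm is approximately conserved.

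\end{document}
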